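# Matchings, permanents, and graph coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vontobel conjectured that the permanent of an $M$-lift of a non-negative matrix is at most the $M$-th power of the permanent of the matrix. We show that this conjecture is equivalent to the corresponding inequality for the weighted number of *all* matchings of a bipartite graph, and that graphs of maximum degree three suffice. We then prove the inequality for matchings, for every covering of every degree, in three situations: graphs of maximum degree three with weights at most one, matrices with at most two non-zero entries in each column and arbitrary weights, and matrices of operator norm at most one. Equality holds only for the trivial covering. The main tool is an exact formula comparing the monomer probabilities of a graph with those of a covering. The conjecture in full generality is not settled.

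*2020 Mathematics Subject Classification.* 05C70, 05C31, 15A15, 82B20.

*Key words and phrases.* Permanent, Bethe permanent, graph covering, monomer-dimer system, Fock norm.

## Introduction

Let $A$ be a non-negative matrix. An *$M$-lift* $\widetilde A$ of $A$ arises when each entry $a_{uv}$ is replaced with $a_{uv}P_{uv}$, where the $P_{uv}$ are permutation matrices of order $M$. In his work on the Bethe approximation of the permanent, Vontobel [14] conjectured that
$$\operatorname{per}\widetilde A\le(\operatorname{per}A)^M \tag{V}$$
for every square $A$ and every lift. The Bethe permanent is a limit of $M$-th roots of averages over lifts. Hence (V) would refine the lower bounds for permanents due to Schrijver [12] and Gurvits [6].

A non-negative matrix is a weighted bipartite graph $G$, a lift is an $M$-sheeted covering $H\to G$, and the permanent counts perfect matchings. Write $Z$ for the weighted number of all matchings. In Section 2 we show that Vontobel's conjecture is equivalent to the *covering inequality*
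$$Z(H)\le Z(G)^M \tag{C}$$
for all weighted bipartite graphs, and also to (C) for those of maximum degree three.

Our main results, Theorems 4.1 and 4.2, establish (C) under hypotheses on $G$ alone. Nothing is assumed about the degree or the monodromy of the covering. They include the following cases:

1. $G$ has maximum degree three and all weights are at most one. In particular, among the $M$-sheeted coverings of a cubic bipartite graph, the trivial one has the largest number of matchings.
2. Each column of $A$ has at most two non-zero entries, and the weights are arbitrary. In this case (V) holds for the rectangular permanent as well.
3. The operator norm of $A$ is at most one.

This falls short of the conjecture. By Theorem 2.2, what remains is precisely to remove the bound on the weights in case 1.

The method is as follows. We compare the probability that a vertex of $H$ is unmatched with the same probability for its image in $G$. The usual recursions for the two probabilities agree as long as they follow a path of $H$ that projects injectively. Their difference is therefore a sum over paths whose projection has just run into itself, and such a projection consists of a tail and a cycle. Since $G$ is bipartite, the sign of each term is determined by the parity of the tail. An exchange of edges between a matching of $G$ and a matching of $H$ then bounds the contribution of the odd tails.

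Several related results are known. Csikvári [3] proved the covering inequality for $M=2$; see also Lelarge [9]. Iteration gives it for towers of double coverings, but a covering of odd degree is out of reach of that argument. Huang, Kashyap and Vontobel [8] proved (V) on average over all $M$-lifts. An argument for individual lifts was announced in [13]; to my knowledge it has not been accepted as a proof, and it is not used here. Ruozzi [11] proved the covering inequality for log-supermodular models. These include independent sets in bipartite graphs, for which see also Watanabe [15], but they do not include matchings. The recursion in Section 3 is modelled on the Christoffel–Darboux identity of Heilmann and Lieb [7] and on Godsil's path tree [5]. Watanabe [16] uses path trees to compare the largest roots of the matching polynomials of a graph and a covering. I know of no earlier proof of cases 1–3 for general coverings.

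## 1. Matchings and coverings

**(1.1)** *Matchings.* Graphs are finite and simple, and each edge $e$ has a weight $\lambda_e>0$. For a set $\mu$ of edges, let $\lambda(\mu)$ be the product of their weights. For a graph $X$, put
$$Z(X)=\sum_\mu\lambda(\mu),$$
where $\mu$ runs through all matchings of $X$, including the empty one. We write $X-S$ for the graph obtained by deleting a set $S$ of vertices. Clearly $1\le Z(X-S)\le Z(X)$. Sorting matchings by the edge that covers a vertex $x$ gives
$$Z(X)=Z(X-x)+\sum_{y\sim x}\lambda_{xy}\,Z(X-x-y). \tag{1.1.1}$$
When $\mu$ is chosen with probability $\lambda(\mu)/Z(X)$, the vertex $x$ is uncovered with probability
$$p_X(x)=Z(X-x)/Z(X)>0 .$$

**(1.2)** *Coverings.* Throughout, $G$ is bipartite with sides $L$ and $R$, and $A=(\lambda_{uv})_{u\in L,\,v\in R}$ is its matrix, with zero entries for non-edges. An *$M$-sheeted covering* $\pi\colon H\to G$ has $M$ vertices over each vertex of $G$. Over each edge $uv$ it has a perfect matching between the two fibres, all of whose edges have weight $\lambda_{uv}$. Thus $\pi$ maps the neighbours of $x$ bijectively onto those of $\pi x$, and the matrix of $H$ is an $M$-lift of $A$.

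The covering is *trivial* if $H$ is isomorphic over $G$ to $M$ disjoint copies of $G$. In that case $Z(H)=Z(G)^M$.

Suppose that the covering is not trivial. Number the sheets so that the edges of a spanning forest of $G$ carry the identity permutation. Some other edge then carries a different permutation. Its fundamental cycle, started at any prescribed one of its vertices, has a lift that is not closed.

**(1.3)** *Permanents.* When $|L|\le|R|$, the permanent of $A$ is the total weight of the matchings that cover $L$. Let $Z_s$ denote $Z$ formed with the weights $s\lambda_e$. Then
$$\operatorname{per}A=\lim_{s\to\infty}s^{-|L|}Z_s(G). \tag{1.3.1}$$
Consequently (C) for all the weights $s\lambda$ implies (V).

## 2. Reduction of the conjecture

To pass from (V) to (C), we realize the Fock norm [1] of a power of a generating polynomial as a permanent. Let
$$f(z)=\sum_\mu\lambda(\mu)\prod_{v\text{ not covered by }\mu}z_v,\qquad z\in\mathbb C^{L\cup R},$$
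the sum being over the matchings of $G$. Thus $f(\mathbf 1)=Z(G)$. In this section we write $p_v=p_G(v)$.

A polynomial is *stable* if it has no zero with all variables in the open upper half plane. We use two standard facts.

(a) An operator $1+\sum_i c_i\,\partial/\partial z_i$ with all $c_i\ge0$ preserves stability (Lieb and Sokal [10]).

(b) A stable polynomial with non-negative coefficients is log-concave on the positive orthant. Indeed, its homogenization is stable [2, Theorem 4.5], so Gårding's concavity theorem for hyperbolic polynomials [4] applies.

**Lemma 2.1.** *For every $z\in\mathbb C^{L\cup R}$,*
$$|f(z)|^2\le Z(G)^2\exp\sum_v p_v\,(|z_v|^2-1).$$

*Proof.* Let $f_L$ arise from $f$ by setting the variables indexed by $R$ equal to $1$, and define $f_R$ likewise. Then
$$f_L(t)=\prod_{v\in R}\Big(1+\sum_{u\in L}\lambda_{uv}\frac{\partial}{\partial t_u}\Big)\prod_{u\in L}t_u .$$
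By (a) and (b), $\log f_L$ is concave on the positive orthant. Its gradient at $\mathbf 1$ is $(p_u)_{u\in L}$, so
$$f_L(t)\le Z(G)\exp\sum_{u\in L}p_u(t_u-1)\qquad(t\ge0).$$
The corresponding bound holds for $f_R$. The Cauchy–Schwarz inequality, applied to the sum over $\mu$, gives
$$|f(z)|^2\le f_L\big((|z_u|^2)_{u\in L}\big)\,f_R\big((|z_v|^2)_{v\in R}\big),$$
and the lemma follows. ∎

**Theorem 2.2.** *The following statements are equivalent.*

(i) *Inequality* (V) *holds for all lifts of all non-negative square matrices.*

(ii) *Inequality* (C) *holds for all coverings of all weighted bipartite graphs.*

(iii) *Inequality* (C) *holds for all coverings of all weighted bipartite graphs of maximum degree at most three.*

*Proof.* Clearly (ii) implies (iii).

Assume (iii), and let $G$ be the graph of a square matrix. Replace a vertex $v$ of degree $d\ge4$ with a path $v',w,v''$ whose two edges have weight one. Attach two of the former edges at $v$ to $v'$, and the other $d-2$ to $v''$. The new graph is bipartite with sides of equal size, and its perfect matchings correspond bijectively to those of $G$, with the same weights. The same operation at every vertex over $v$ turns a covering of $G$ into a covering of the new graph. After finitely many such steps all degrees are at most three, and (1.3.1) gives (i).

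Assume (i), and let $\pi\colon H\to G$ have $M$ sheets. Fix $\delta>0$ and an integer $K\ge1$, and put
$$q_v=(1+\delta)p_v,\qquad\sigma_v=\frac1{Kq_v},\qquad P=\sum_vp_v,\qquad n=|L|+|R| .$$
Take two families of $K$ copies of $G$, with the sides interchanged in the second family. For each $v$, join every copy of $v$ in the first family to every copy of $v$ in the second by an edge of weight $\sigma_v$. The resulting bipartite graph $G_K$ has sides of equal size. Let $A_K$ be its matrix.

A perfect matching of $G_K$ consists of a matching in each family and, for each $v$, a bijection between the uncovered copies of $v$ in the two families. Writing $[z^k]$ for coefficient extraction, we obtain
$$\operatorname{per}A_K=\sum_k\big([z^k]f^K\big)^2\prod_vk_v!\,\sigma_v^{k_v}=\int_{\mathbb C^n}|f(z)|^{2K}\prod_v\frac{Kq_v}{\pi}e^{-Kq_v|z_v|^2}\,d^2z_v .$$
The second equality expresses the orthogonality of monomials for the Gaussian measure. Lemma 2.1 now yields
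$$\operatorname{per}A_K\le\Big(\frac{1+\delta}{\delta}\Big)^n Z(G)^{2K}e^{-KP}. \tag{2.2.1}$$

Define a random $M$-sheeted covering of $G_K$ as follows. Over each copy of $G$ place a copy of $H$. Lift the joining edges by independent, uniformly distributed permutations. Let $\widetilde A_K$ be the matrix of this covering.

Any $r$ prescribed disjoint edges over one joining edge are all present with probability $(M-r)!/M!\ge M^{-r}$. Let $\tilde f$ be the generating polynomial of $H$ in which every uncovered vertex over $v$ contributes the variable $z_v$. The count made above then gives
$$\mathbb E\operatorname{per}\widetilde A_K\ge\sum_k\big([z^k]\tilde f^K\big)^2\prod_vk_v!\Big(\frac{\sigma_v}{M}\Big)^{k_v}=\Big(\prod_v\frac{MKq_v}{\pi}\Big)\int_{\mathbb C^n}\varphi(z)^K\,d^{2n}z,$$
where $\varphi(z)=|\tilde f(z)|^2\exp\big(-M\sum_vq_v|z_v|^2\big)$. Since $\varphi$ is continuous and non-negative,
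$$\liminf_{K\to\infty}\big(\mathbb E\operatorname{per}\widetilde A_K\big)^{1/K}\ge\varphi(\mathbf 1)=Z(H)^2e^{-M(1+\delta)P}. \tag{2.2.2}$$
By (i), $\mathbb E\operatorname{per}\widetilde A_K\le(\operatorname{per}A_K)^M$. Together with (2.2.1) and (2.2.2) this gives
$$Z(H)^2\le Z(G)^{2M}e^{M\delta P}.$$
Letting $\delta$ tend to zero proves (ii). ∎

## 3. The comparison formula

Fix an $M$-sheeted covering $\pi\colon H\to G$. A *path* has distinct vertices, and its *length* is its number of edges. For a path $Q$ in $H$, we write $\lambda(Q)$ for the product of its edge weights. The notations $H-Q$ and $G-\pi Q$ refer to deletion of vertices.

**(3.1)** *Lassos.* Call a path in $H$ *plain* if $\pi$ is injective on its vertices. A *lasso* is a path $Q=(x_0,\dots,x_m)$ such that $(x_0,\dots,x_{m-1})$ is plain but $Q$ is not. There is then a unique $j=j(Q)<m$ with $\pi x_j=\pi x_m$.

We call $x_j$ the *junction* of $Q$, and $j$ its *tail length*. The path $(x_j,\dots,x_m)$ is the *core* of $Q$. It is itself a lasso, of tail length zero.

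Distinct neighbours of $x_{m-1}$ have distinct images, so $\pi x_m\ne\pi x_{m-2}$. Hence the core projects to a cycle of $G$. As $G$ is bipartite,
$$m\equiv j\pmod 2. \tag{3.1.1}$$
The *weight* of the lasso is the positive number
$$w(Q)=\lambda(Q)\,Z(G-\pi Q)\,Z(H-Q).$$

**Theorem 3.2.** *For every vertex $x$ of $H$,*
$$Z(G)\,Z(H)\,\big(p_H(x)-p_G(\pi x)\big)=\sum_Q(-1)^{j(Q)}\,w(Q),$$
*where $Q$ runs through the lassos starting at $x$.*

*Proof.* For a plain path $P=(x_0,\dots,x_k)$, let $P^-$ be $P$ without its last vertex, and put
$$D(P)=Z(G-\pi P^-)\,Z(H-P)-Z(G-\pi P)\,Z(H-P^-).$$
For the one-vertex path $P=(x)$, this is the left-hand side of the asserted formula.

Expand $Z(G-\pi P^-)$ at $\pi x_k$ and $Z(H-P^-)$ at $x_k$ by means of (1.1.1). The two terms $Z(G-\pi P)Z(H-P)$ cancel, leaving
$$\begin{aligned}D(P)={}&\sum_{\substack{v\sim\pi x_k\\ v\notin\pi P}}\lambda_{\pi x_k,v}\,Z(G-\pi P-v)\,Z(H-P)\\&-\sum_{\substack{y\sim x_k\\ y\notin P}}\lambda_{x_ky}\,Z(G-\pi P)\,Z(H-P-y).\end{aligned}$$
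The vertices $v$ of the first sum correspond bijectively to those $y$ of the second for which the extended path $Py$ is plain. For every other $y$, the path $Py$ is a lasso. Multiplying by $\lambda(P)$, we get
$$\lambda(P)D(P)=-\sum_{Py\text{ plain}}\lambda(Py)D(Py)-\sum_{Py\text{ a lasso}}w(Py).$$
Plain paths have bounded length, so iteration of this identity from $P=(x)$ terminates. Each lasso of length $m$ starting at $x$ occurs exactly once, with sign $(-1)^m$. By (3.1.1) this sign is $(-1)^{j(Q)}$. ∎

The negative terms will be controlled by the following estimate.

**Lemma 3.3.** *Let $G'\subseteq G$ and $H'\subseteq H$ be induced subgraphs with $\pi^{-1}(G')\subseteq H'$, and let $y$ be a vertex over $G'$. Then*
$$\sum_P\lambda(P)\,Z(G'-\pi P)\,Z(H'-P)\le Z(G')\,Z(H'),$$
*where $P$ runs through the plain paths of even length, zero included, that start at $y$ and lie over $G'$.*

*Proof.* The left-hand side is the total weight of the triples $(P,\mu,\nu)$ in which $P=(y_0,\dots,y_{2r})$ is such a path, $\mu$ is a matching of $G'-\pi P$, and $\nu$ is a matching of $H'-P$. Put
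$$\mu'=\mu\cup\{\pi(y_{2i}y_{2i+1}):0\le i<r\},\qquad\nu'=\nu\cup\{y_{2i+1}y_{2i+2}:0\le i<r\}.$$
Since $P$ is plain, $\mu'$ is a matching of $G'$. Also $\nu'$ is a matching of $H'$, and
$$\lambda(\mu')\lambda(\nu')=\lambda(P)\lambda(\mu)\lambda(\nu).$$

The pair $(\mu',\nu')$ determines $P$. Start at $y_0=y$. If $\pi y_{2i}$ is not covered by $\mu'$, then $i=r$. Otherwise, lifting the edge of $\mu'$ at $\pi y_{2i}$ gives $y_{2i+1}$, and the edge of $\nu'$ at that vertex gives $y_{2i+2}$. Thus $(P,\mu,\nu)\mapsto(\mu',\nu')$ is a weight-preserving injection. ∎

**(3.4)** *Excess.* The *excess* $\varepsilon(v)$ of a vertex $v$ of $G$ is the sum of the weights of the edges at $v$, with the two smallest omitted. It is zero when $v$ has degree at most two.

**Corollary 3.5.** *Let $C$ be a lasso of tail length zero, starting at $b$. The lassos with core $C$ and odd tail length have total weight at most $\varepsilon(\pi b)\,w(C)$.*

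*Proof.* Put $G'=G-\pi C$ and $H'=H-C$. Read backwards from $b$, a tail of odd length consists of an edge $by$ followed by a plain path $P$ of even length that starts at $y$ and lies over $G'$. The corresponding lasso has weight
$$\lambda(C)\,\lambda_{by}\,\lambda(P)\,Z(G'-\pi P)\,Z(H'-P).$$
By Lemma 3.3, the sum over $P$ is at most $\lambda_{by}\,w(C)$.

The possible edges $by$ project to distinct edges at $\pi b$. None of these is one of the two edges of the cycle $\pi C$ at that vertex. Their weights therefore add up to at most $\varepsilon(\pi b)$. ∎

## 4. The covering inequality

Choose $\alpha,\beta\ge0$ such that $\varepsilon\le\alpha$ on $L$ and $\varepsilon\le\beta$ on $R$.

**Theorem 4.1.** *Suppose that $\alpha\beta\le1$. Then every $M$-sheeted covering $H\to G$ satisfies*
$$Z(H)\le Z(G)^M,$$
*with equality only for the trivial covering. More precisely, for a non-trivial covering the ratio $Z_s(H)/Z_s(G)^M$ is strictly decreasing on $0\le s\le1$.*

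*Proof.* Let the covering be non-trivial. Fix $0<s<1$, and form all quantities with the weights $s\lambda$. The excesses are then bounded by $s\alpha$ on $L$ and by $s\beta$ on $R$. Put
$$N=Z_s(G)\,Z_s(H)\;s\frac{d}{ds}\log\frac{Z_s(G)^M}{Z_s(H)} .$$
We must show that $N>0$.

The quantity $s\frac d{ds}\log Z_s$ is the expected number of edges of a random matching. In a bipartite graph, this is the expected number of covered vertices on either side. We therefore have two expressions for $N$:
$$\frac{N}{Z_s(G)Z_s(H)}=\sum_{\pi x\in L}\big(p_H(x)-p_G(\pi x)\big)=\sum_{\pi x\in R}\big(p_H(x)-p_G(\pi x)\big). \tag{4.1.1}$$

Among the lassos with junction over $L$, let $E_L$, $O_L$ and $W_L$ be the total weights of those whose tail length is even, odd and zero, respectively. Define $E_R$, $O_R$ and $W_R$ in the same way. A lasso starts on the side of its junction exactly when its tail length is even. Hence Theorem 3.2 turns (4.1.1) into
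$$N=E_L-O_R=E_R-O_L .$$

Clearly $E_L\ge W_L$ and $E_R\ge W_R$. By Corollary 3.5, $O_L\le s\alpha W_L$ and $O_R\le s\beta W_R$. Thus
$$N\ge W_L-s\beta W_R,\qquad N\ge W_R-s\alpha W_L .$$
Multiplying the first inequality by $s\alpha$ and adding the second, we obtain
$$(1+s\alpha)\,N\ge(1-s^2\alpha\beta)\,W_R. \tag{4.1.2}$$

By (1.2), some cycle of $G$, started at a vertex of $R$, has a lift that is not closed. This lift is a lasso of tail length zero, so $W_R>0$. Since $s^2\alpha\beta<1$, it follows that $N>0$. The ratio $Z_s(H)/Z_s(G)^M$ is continuous and equals $1$ at $s=0$, which completes the proof. ∎

Rescaling the weights at different rates at different vertices gives a second criterion. It does not involve maxima over the two sides.

**Theorem 4.2.** *Suppose that the Euclidean operator norm of $A$ is at most one. Then every $M$-sheeted covering $H\to G$ satisfies $Z(H)\le Z(G)^M$, with equality only for the trivial covering.*

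*Proof.* Let the covering be non-trivial. The weighted adjacency matrix of $G$ has spectral radius $\|A\|\le1$. Taking a Perron eigenvector on each component, we find numbers $a_v>0$ with
$$\sum_{v\sim u}\lambda_{uv}a_v\le a_u\qquad\text{for all }u .$$
Write $a_x=a_{\pi x}$ for a vertex $x$ of $H$. For $0<s<1$, form all quantities with the weights $\lambda_{uv}(s)=s^{a_u+a_v}\lambda_{uv}$. Then
$$\sum_{y\sim x}\lambda_{xy}(s)\,a_y<a_x\qquad\text{for all }x. \tag{4.2.1}$$

For $X=G$ and for $X=H$, we now have $s\frac d{ds}\log Z(X)=\sum_xa_x\big(1-p_X(x)\big)$. Theorem 3.2 gives
$$Z(G)\,Z(H)\;s\frac d{ds}\log\frac{Z(G)^M}{Z(H)}=\sum_Q(-1)^{j(Q)}\,a_{x_0(Q)}\,w(Q), \tag{4.2.2}$$
where $Q$ runs through all lassos and $x_0(Q)$ is the first vertex of $Q$.

Every lasso of odd tail length is uniquely of the form $yQ$, where $Q$ has even tail length and $y$ is a neighbour of $x_0(Q)$. Deleting vertices does not increase $Z$, so
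$$w(yQ)\le\lambda_{y,x_0(Q)}(s)\,w(Q).$$
By (4.2.1), the term of $Q$ in (4.2.2) strictly exceeds the sum of the absolute values of the terms of all the $yQ$. By (1.2) there is at least one such $Q$. Hence (4.2.2) is positive.

Thus $Z(G)^M/Z(H)$ is strictly increasing in $s$. It tends to $1$ as $s\to0$, and the assertion follows on letting $s\to1$. ∎

## 5. Examples and limitations

**(5.1)** *Bounded degrees.* Suppose that all weights are at most $\lambda$, and that the degrees are at most $d_L\ge2$ on $L$ and at most $d_R\ge2$ on $R$. Theorem 4.1 applies as soon as
$$(d_L-2)(d_R-2)\,\lambda^2\le1 .$$
Taking $d_L=d_R=3$ and $\lambda=1$, we obtain the following.

**Corollary 5.1.1.** *Let $G$ be a bipartite graph of maximum degree at most three. Among all $M$-sheeted coverings of $G$, the disjoint union of $M$ copies of $G$ is the unique one with the largest number of matchings.* ∎

The hypothesis of Theorem 4.1 passes to coverings. Under that hypothesis, the free energy per vertex $\log Z/|V|$ is therefore non-increasing along every tower of finite coverings of $G$.

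**(5.2)** *Two entries in each column.* If every vertex of $R$ has degree at most two, we may take $\beta=0$. Theorem 4.1 then applies to all weights, and we may pass to the limit (1.3.1).

**Corollary 5.2.1.** *Let $A$ be a non-negative $m\times n$ matrix, $m\le n$, with at most two non-zero entries in each column. Every $M$-lift of $A$ satisfies $\operatorname{per}\widetilde A\le(\operatorname{per}A)^M$.* ∎

The graphs in question include the subdivision $G$ of an arbitrary graph $\Gamma$, where $L$ is the vertex set of $\Gamma$ and $R$ its edge set. A matching of $G$ is a set $F$ of edges of $\Gamma$ together with an injective choice of an endpoint for each edge of $F$. Such a choice exists exactly when every component of $(L,F)$ contains at most one cycle, that is, when $F$ is a pseudoforest. A tree with $k$ vertices admits $k$ choices, and a unicyclic component admits two. Hence
$$\Psi(\Gamma)=\sum_{F\text{ a pseudoforest}}2^{\#\{\text{unicyclic components}\}}\prod_{\text{tree components }T}|V(T)|$$
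satisfies $\Psi(\widetilde\Gamma)\le\Psi(\Gamma)^M$ for every $M$-sheeted covering $\widetilde\Gamma\to\Gamma$. Here $\Gamma$ need not be bipartite.

**(5.3)** *The constant in Theorem 4.1.* Let $G$ be a cycle of length four with edge weights $\gamma$. Attach a pendant edge of weight $\alpha$ to each of its two vertices in $L$, and one of weight $\beta$ to each of its two vertices in $R$, where $0<\gamma\le\min(\alpha,\beta)$. The maximal excesses on the two sides are then $\alpha$ and $\beta$.

Let $H$ be the connected double covering, and put
$$r=\frac{s\gamma}{(1+s\alpha)(1+s\beta)} .$$
Summing out the pendant edges leaves cycles of lengths four and eight with edge weight $r$. Their matching sums are $1+4r+2r^2$ and $(1+4r+2r^2)^2-2r^4$. Therefore
$$\frac{Z_s(H)}{Z_s(G)^2}=1-2\Big(\frac{r^2}{1+4r+2r^2}\Big)^2 .$$
This is a strictly decreasing function of $r$, and $dr/ds$ has the sign of $1-s^2\alpha\beta$. So the monotonicity asserted in Theorem 4.1 fails for every pair $\alpha,\beta$ with $\alpha\beta>1$.

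*Remark 5.4.* In this example the covering inequality itself still holds. The example shows only that the general conjecture cannot be reached by proving monotonicity under a uniform rescaling of the weights.

## References

[1] V. Bargmann, *On a Hilbert space of analytic functions and an associated integral transform*, Comm. Pure Appl. Math. **14** (1961), 187–214.

[2] J. Borcea, P. Brändén, and T. M. Liggett, *Negative dependence and the geometry of polynomials*, J. Amer. Math. Soc. **22** (2009), 521–567.

[3] P. Csikvári, *Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems*, J. Eur. Math. Soc. **19** (2017), 1811–1844.

[4] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. **8** (1959), 957–965.

[5] C. D. Godsil, *Matchings and walks in graphs*, J. Graph Theory **5** (1981), 285–297.

[6] L. Gurvits, *Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation*, arXiv:1106.2844.

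[7] O. J. Heilmann and E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. **25** (1972), 190–232.

[8] Y. Huang, N. Kashyap, and P. O. Vontobel, *Degree-$M$ Bethe and Sinkhorn permanent based bounds on the permanent of a non-negative matrix*, IEEE Trans. Inform. Theory **70** (2024).

[9] M. Lelarge, *Counting matchings in irregular bipartite graphs and random lifts*, in: Proceedings of the 28th ACM-SIAM Symposium on Discrete Algorithms, 2017.

[10] E. H. Lieb and A. D. Sokal, *A general Lee–Yang theorem for one-component and multicomponent ferromagnets*, Comm. Math. Phys. **80** (1981), 153–179.

[11] N. Ruozzi, *The Bethe partition function of log-supermodular graphical models*, in: Advances in Neural Information Processing Systems **25**, 2012.

[12] A. Schrijver, *Counting 1-factors in regular bipartite graphs*, J. Combin. Theory Ser. B **72** (1998), 122–135.

[13] R. Smarandache and M. Haenggi, *Bounding the Bethe and the degree-$M$ Bethe permanents*, preprint, 2015.

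[14] P. O. Vontobel, *The Bethe permanent of a nonnegative matrix*, IEEE Trans. Inform. Theory **59** (2013), 1866–1901.

[15] Y. Watanabe, *Coefficientwise extremality and rigidity for independent sets in bipartite graph covers*, arXiv:2610.14892.

[16] Y. Watanabe, *A covering conjecture for the first Lee-Yang zero of the ferromagnetic Ising model*, arXiv:2612.02542.
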